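\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of consistency and asymptotic normality for
Gaussian estimates of fractional time series models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Hualde and Robinson states that the conditional sum of
squares estimate of a parametric fractional model is consistent and
asymptotically normal, however long the interval over which the memory
parameter is sought. The objective function converges on one part of
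this interval and diverges on another, and existing proofs treat these
parts separately. We give a proof with no such division. Passing the
residuals through a one-sided filter of gain at most one cannot increase
their sum of squares, and a suitable filter removes the singularity at
frequency zero for all parameter values at once. The ergodic theorem
then gives almost sure consistency. The same tools yield asymptotic
normality and multivariate versions of both results. Only second moments
are needed.
\end{abstract}

\section{Introduction}

Fractional models describe antipersistent, short memory, long memory and
nonstationary series by means of one real memory parameter $\delta_0$.
With $L$ the lag operator and $\Delta=1-L$, let
\begin{equation}\label{model}
x_t=\Delta^{-\delta_0}\{u_t1(t>0)\},\qquad
u_t=\theta(L;\varphi_0)\e_t,\qquad t=0,\pm1,\ldots .
\end{equation}
Here $\e_t$ is white noise, $\varphi_0\in\mathbb R^p$ is unknown, and
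$\theta(s;\varphi)=\sum_{j\ge0}\theta_j(\varphi)s^j$ is a known function
with real coefficients and $\theta(0;\varphi)=1$. Rational $\theta$
gives the FARIMA class. Write
$\phi(s;\varphi)=1/\theta(s;\varphi)=\sum_{j\ge0}\phi_j(\varphi)s^j$ and
$\tau=(\delta,\varphi')'$. The conditional sum of squares estimate
$\hat\tau$ is any measurable minimizer of
\begin{equation}\label{css}
R_n(\tau)=\frac1n\sum_{t=1}^n\e_t^2(\tau),\qquad
\e_t(\tau)=\Delta^{\delta}\phi(L;\varphi)x_t,
\end{equation}
over $\cT=[\nabla_1,\nabla_2]\times\Psi$, where $\Psi$ is compact and
$\cT$ contains $\tau_0=(\delta_0,\varphi_0')'$.

For stationary series, Gaussian estimates were studied in \cite{hannan}
under short memory and in \cite{fox,robinson} under long memory. Beran
\cite{beran} proposed using (\ref{css}) for nonstationary series too.
The obstacle to a proof of consistency is that $R_n(\tau)$ has a finite
limit only when $\delta>\delta_0-\frac12$. Hualde and Robinson
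\cite[Theorems 2.1 and 2.2]{hr} obtained consistency and asymptotic
normality for arbitrary $\nabla_1<\nabla_2$. They cut the range of
$\delta$ into four pieces, and used fourth moment bounds for quadratic
forms, periodogram approximations and a functional limit theorem.

The later proofs known to us also divide the range of $\delta$. Nielsen
\cite{nielsen} covered multivariate models, with a separate truncation
argument near the critical value; see \cite{jn} for cointegrated
systems and \cite{hn} for deterministic trends. Chan, Huang and Ing
\cite{chi} worked on thin strips of values of $\delta$. They obtained
moment bounds and almost sure convergence for FARIMA models whose
innovations are independent and have smooth distributions.

In this paper we bound $R_n$ from below by functions that converge
uniformly on the whole of $\cT$. The plan of regularizing the objective
function, applying a uniform law of large numbers and then removing the
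regularization is due to Hannan \cite{hannan}, who added a small
constant to the spectral density in the Whittle criterion; see also
\cite[Section 10.8]{bd}. What we add is a way of carrying out this plan
for (\ref{css}), by an exact finite-sample inequality that holds however
nonstationary the residuals are. It rests on the filter (\ref{filter})
below and the familiar norm bound for Toeplitz matrices.

Section \ref{main} proves the two theorems of \cite{hr}, under weaker
conditions and with almost sure convergence in the first. Section
\ref{multi} treats vector series, and Section \ref{comments} contains
comments. Three elementary lemmas are stated and proved in Section
\ref{lemmas}. The only limit theorems we use are the ergodic theorem and
a martingale central limit theorem.

\section{Consistency and asymptotic normality}\label{main}

All power series have real coefficients. For $f(s)=\sum_{j\ge0}f_js^j$
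and real sequences $y,z$, put
\[
(f*y)_t=\sum_{j=0}^{t-1}f_jy_{t-j}\quad(t\ge1),\qquad
\langle y,z\rangle_n=\frac1n\sum_{t=1}^ny_tz_t,\qquad
\|y\|_n^2=\langle y,y\rangle_n .
\]
The operation $*$ multiplies $\sum_{t\ge1}y_ts^t$ by $f(s)$, so
$f*(g*y)=(fg)*y$.

Let $\cH$ be the space of power series with square summable
coefficients, with inner product $\langle f,g\rangle=\sum_jf_jg_j$ and
norm $\|f\|$. Let $\cA$ consist of the power series that converge for
$|s|<1$ and extend continuously to $D=\{s:|s|\le1\}$, with norm
$\|f\|_\infty=\max_D|f|$. Polynomials are dense in $\cA$ by Fej\'er's
theorem, and Parseval's identity gives
\begin{equation}\label{parseval}
\|g\|^2=\frac1{2\pi}\int_{-\pi}^{\pi}|g(e^{i\lambda})|^2\,d\lambda,
\qquad \|fg\|\le\|f\|_\infty\|g\|\qquad(f\in\cA,\ g\in\cH).
\end{equation}
Finally, set
\[
\theta_*(s)=\theta(s;\varphi_0),\qquad
f_\tau(s)=(1-s)^{\delta-\delta_0}\phi(s;\varphi),\qquad
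g_\tau=f_\tau\theta_* .
\]
Then $\e_t(\tau)=(f_\tau*u)_t$ and $R_n(\tau)=\|f_\tau*u\|_n^2$. Also
$g_{\tau_0}\equiv1$, and $g_\tau(0)=1$ for every $\tau$.

\subsection{Consistency of $\hat\tau$}

We use the following conditions.

\begin{itemize}
\item[B1.]
(i) $\theta(\cdot\,;\varphi)\ne\theta_*$ for
$\varphi\in\Psi\setminus\{\varphi_0\}$;

(ii) $\theta(s;\varphi)$ is analytic in $|s|<1$, and is continuous and
nonzero on $D\times\Psi$.

\item[B2.] The $\e_t$ are strictly stationary, ergodic and uncorrelated,
with mean zero and variance $\sigma_0^2\in(0,\infty)$.
\end{itemize}

These follow from the conditions used in \cite{hr}. Assumption A1 there
implies B1(i) and excludes zeros of $\theta$ in $D$. Its smoothness
requirement is taken uniformly in $\varphi$: the $\theta_j$ are
continuous and $\sup_\Psi|\theta_j(\varphi)|=O(j^{-1-\varsigma})$ for
some $\varsigma>\frac12$ \cite[(2.1)]{hr}. The series for $\theta$ thus
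converges uniformly on $D\times\Psi$, which gives B1(ii). (Some
uniformity is indispensable; see Section \ref{comments}.) Assumption A2
of \cite{hr} adds martingale and fourth moment conditions to B2.

\begin{theorem}\label{cons}
Under (\ref{model}), \textup{B1} and \textup{B2}, $\hat\tau\to\tau_0$
almost surely as $n\to\infty$.
\end{theorem}

\begin{proof}
Fix an integer $\kappa\ge\delta_0-\nabla_1+1$ and define
\begin{equation}\label{filter}
w_k(s)=\Bigl(\frac{1-s}{1-s+1/k}\Bigr)^{\kappa},\qquad k=1,2,\ldots .
\end{equation}
Since $\operatorname{Re}(1-s)\ge0$ on $D$, we have $w_k\in\cA$ and
$|w_k|\le|w_{k+1}|\le1$ on $D$. The product
\[
w_k(s)f_\tau(s)
=(1-s)^{\kappa+\delta-\delta_0}(1-s+1/k)^{-\kappa}\phi(s;\varphi)
\]
is continuous on $D\times\cT$, because $\kappa+\delta-\delta_0\ge1$. So
$\tau\mapsto w_kf_\tau$ maps $\cT$ continuously onto a compact subset of
$\cA$. By the norm bound of Lemma \ref{contraction} and the uniform
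ergodic theorem of Lemma \ref{ulln}, for each fixed $k$,
\begin{equation}\label{key}
R_n(\tau)\ \ge\ \|(w_kf_\tau)*u\|_n^2\ \longrightarrow\
\sigma_0^2U_k(\tau),\qquad U_k(\tau)=\|w_kg_\tau\|^2,
\end{equation}
where the convergence is almost sure and uniform on $\cT$. Lemma
\ref{ulln} also gives $R_n(\tau_0)\to\sigma_0^2$ almost surely, since
$f_{\tau_0}\in\cA$.

By (\ref{parseval}), $U_k(\tau)$ is continuous in $\tau$ and
nondecreasing in $k$. We claim that
\begin{equation}\label{ident}
\lim_{k\to\infty}U_k(\tau)>1\qquad\text{for }\tau\ne\tau_0,
\end{equation}
where the limit may be infinite. If $g_\tau\equiv1$, then
$(1-s)^{\delta-\delta_0}=\theta(s;\varphi)/\theta_*(s)$. The right side
has a finite nonzero limit as $s\uparrow1$, so $\delta=\delta_0$, and
then $\varphi=\varphi_0$ by B1(i). Hence for $\tau\ne\tau_0$ the series
$g_\tau$ has a coefficient $c\ne0$ besides its constant term $1$. As
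$w_k\to1$ uniformly on $|s|\le\frac12$, each coefficient of $w_kg_\tau$
tends to the corresponding one of $g_\tau$. Thus
$\lim_kU_k(\tau)\ge1+c^2$, proving (\ref{ident}).

Let $C=\{\tau\in\cT:|\tau-\tau_0|\ge\eta\}$, where $\eta>0$. By
(\ref{ident}), the increasing relatively open sets $\{U_k>1\}$ cover the
compact set $C$, so one of them contains it. For that $k$, (\ref{key})
gives, almost surely,
\[
\liminf_{n\to\infty}\,\inf_CR_n\ \ge\ \sigma_0^2\min_CU_k\ >\
\sigma_0^2=\lim_{n\to\infty}R_n(\tau_0).
\]
Therefore $\hat\tau\notin C$ for all large $n$. Now let $\eta\to0$ along
a sequence.
\end{proof}

\subsection{Asymptotic normality of $\hat\tau$}

Let $\cF_t$ be the $\sigma$-field generated by $\e_j$, $j\le t$. For the
limit distribution we add one condition.

\begin{itemize}
\item[B3.]
(i) $\tau_0$ is an interior point of $\cT$;

(ii) the first and second derivatives of $\phi(s;\varphi)$ in $\varphi$
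exist and are continuous on $D\times\mathcal N$, for some neighborhood
$\mathcal N$ of $\varphi_0$;

(iii) $A=\sum_{j\ge1}m_jm_j'$ is nonsingular, where $m_j=(-1/j,b_j')'$
and
\[
b_j=\sum_{l=0}^{j-1}\theta_l(\varphi_0)
\frac{\partial\phi_{j-l}(\varphi_0)}{\partial\varphi};
\]

(iv) $\sum_jj^2\phi_j^2(\varphi_0)<\infty$;

(v) $E(\e_t|\cF_{t-1})=0$ and $E(\e_t^2|\cF_{t-1})=\sigma_0^2$ almost
surely.
\end{itemize}

Parts (i) and (iii) are A3(i) and A3(iii) of \cite{hr}, with the same
matrix $A$. Part (ii) follows from A3(ii) in the uniform form used
there, namely that the first two derivatives of the $\phi_j$ are
continuous and $O(j^{-1-\varsigma})$ uniformly near $\varphi_0$. Part
(iv) follows from Parseval's identity, since their A1 makes
$\phi(e^{i\lambda};\varphi_0)$ continuously differentiable in $\lambda$.
Part (v) is contained in their A2.

\begin{theorem}\label{clt}
Under (\ref{model}) and \textup{B1--B3},
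$n^{1/2}(\hat\tau-\tau_0)\to_dN(0,A^{-1})$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The outline is the usual one, also followed in \cite{hr}. Let
$N\subset\cT\cap(\mathbb R\times\mathcal N)$ be a closed ball about
$\tau_0$ of radius at most $\frac18$. We show that
\begin{align}
\sup_{\tau\in N}\Bigl|\frac12
\frac{\partial^2R_n(\tau)}{\partial\tau\,\partial\tau'}
-\sigma_0^2A(\tau)\Bigr|&\to_p0,\label{hess}\\
\frac{n^{1/2}}2\frac{\partial R_n(\tau_0)}{\partial\tau}
&\to_dN(0,\sigma_0^4A),\label{score}
\end{align}
for a continuous matrix function $A(\tau)$ with $A(\tau_0)=A$. By
Theorem \ref{cons}, with probability tending to one $\hat\tau$ is
interior to $N$ and the gradient vanishes there. Integrating the Hessian
along the segment from $\tau_0$ to $\hat\tau$ then gives
\[
0=\frac12\frac{\partial R_n(\tau_0)}{\partial\tau}
+\{\sigma_0^2A+o_p(1)\}(\hat\tau-\tau_0),
\]
and the theorem follows.

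\emph{Proof of} (\ref{hess}). Write $\partial_i=\partial/\partial\tau_i$
and $a(s)=(1-s)^{-1/4}$. The coefficients of $a$ are $O(j^{-3/4})$, so
$a\in\cH$. Each of $f_\tau$, $\partial_if_\tau$ and
$\partial_i\partial_lf_\tau$ equals $a(s)$ times a function
\begin{equation}\label{factor}
(1-s)^{1/4+\delta-\delta_0}\{\log(1-s)\}^{\nu}\,\chi(s;\varphi),
\qquad \nu\in\{0,1,2\},
\end{equation}
where $\chi$ is $\phi$ or one of its first or second derivatives in
$\varphi$. These derivatives belong to $\cA$, being uniform limits of
difference quotients. The exponent in (\ref{factor}) is at least
$\frac18$, so (\ref{factor}) is continuous on $D\times N$ and maps $N$
continuously onto a compact subset of $\cA$. By Cauchy's formula, the
series $f_\tau$ may be differentiated in $\tau$ coefficient by
coefficient. Lemma \ref{trunc}(ii) now gives, uniformly on $N$,
\begin{align*}
\tfrac12\partial_i\partial_lR_n(\tau)
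&=\langle\partial_if_\tau*u,\partial_lf_\tau*u\rangle_n
+\langle f_\tau*u,\partial_i\partial_lf_\tau*u\rangle_n\\
&\to_p\sigma_0^2\bigl\{\langle\partial_ig_\tau,\partial_lg_\tau\rangle
+\langle g_\tau,\partial_i\partial_lg_\tau\rangle\bigr\}.
\end{align*}
The expression in braces defines $A(\tau)$, which is continuous by
(\ref{parseval}). Its second term vanishes at $\tau_0$, because
$g_{\tau_0}\equiv1$ and derivatives of $g_\tau$ have no constant term.
Since $\partial g_{\tau_0}/\partial\tau=\sum_{j\ge1}m_js^j$, we get
$A(\tau_0)=A$.

\emph{Proof of} (\ref{score}). Put
$Y_t=\partial\e_t(\tau_0)/\partial\tau$ and
$Z_t=\sum_{j\ge1}m_j\e_{t-j}$. Both are $\cF_{t-1}$-measurable. The left
side of (\ref{score}) is $n^{-1/2}$ times
\begin{equation}\label{split}
\sum_{t=1}^n\e_tZ_t+\sum_{t=1}^n\e_t(Y_t-Z_t)
+\sum_{t=1}^n\{\e_t(\tau_0)-\e_t\}Y_t .
\end{equation}
Apply Lemma \ref{trunc}(i) to $\partial_if_{\tau_0}$ and $f_{\tau_0}$,
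which lie in $\cH$ by the factorization above. With B3(iv), this gives
\[
E|Y_t-Z_t|^2\to0,\qquad E\{\e_t(\tau_0)-\e_t\}^2=O(t^{-2}).
\]
In particular $E|Y_t|^2$ is bounded, so by the Cauchy--Schwarz
inequality the third sum in (\ref{split}) has expected norm $O(\log n)$.
By B3(v), the second sum has orthogonal terms, and its mean square is
$\sigma_0^2\sum_{t\le n}E|Y_t-Z_t|^2=o(n)$. The terms of the first sum
are stationary ergodic martingale differences with covariance matrix
$\sigma_0^4A$. For scalar stationary ergodic martingale differences
$\xi_t$ of variance $v\in(0,\infty)$, one has
$n^{-1/2}\sum_{t\le n}\xi_t\to_dN(0,v)$
\cite[Theorem 23.1]{billingsley}. Applying this to linear combinations
of the elements of $\e_tZ_t$ proves (\ref{score}).
\end{proof}

\section{Multivariate extension}\label{multi}

Because $w_k$ is a scalar filter, the argument carries over to vector
series. Let $x_t,u_t,\e_t$ be $r\times1$ vectors satisfying
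\begin{equation}\label{mmodel}
x_t=\diag\{\Delta^{-d_i(\delta_0)}\}\{u_t1(t>0)\},\qquad
u_t=\Theta(L;\varphi_0)\e_t,
\end{equation}
where $\Theta(0;\varphi)=I_r$ and $d_1,\ldots,d_r$ are known functions
of a vector $\delta$. Let $\tau=(\delta',\varphi')'$ range over a
compact set $\cT$ containing $\tau_0$. Define
\[
F_\tau(s)=\Theta^{-1}(s;\varphi)
\diag\{(1-s)^{d_i(\delta)-d_i(\delta_0)}\},\qquad
G_\tau(s)=F_\tau(s)\Theta(s;\varphi_0)=\sum_{j\ge0}G_j(\tau)s^j .
\]
The residuals are
$\e_t(\tau)=\Theta^{-1}(L;\varphi)\diag\{\Delta^{d_i(\delta)}\}x_t
=(F_\tau*u)_t$. Let $\hat\tau$ minimize $\det\Sigma_n(\tau)$ over $\cT$,
where $\Sigma_n(\tau)=n^{-1}\sum_{t\le n}\e_t(\tau)\e_t(\tau)'$. We also
consider the one-step estimate of \cite{hr},
$\check\tau=\tilde\tau-H_n^{-1}(\tilde\tau)h_n(\tilde\tau)$. Here
$\tilde\tau$ is $n^{1/2}$-consistent, and $h_n$ and $H_n$ have elements
\[
\frac1n\sum_{t=1}^n\partial_i\e_t(\tau)'\Sigma_n^{-1}(\tau)\e_t(\tau)
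\qquad\text{and}\qquad
\frac1n\sum_{t=1}^n
\partial_i\e_t(\tau)'\Sigma_n^{-1}(\tau)\partial_l\e_t(\tau).
\]
Note that $h_n$ is the gradient of $\frac12\log\det\Sigma_n$.

\begin{itemize}
\item[B4.]
(i) The $d_i$ are continuous, and $\Theta(s;\varphi)$ is analytic in
$|s|<1$ and is continuous and nonsingular for $(s,\tau)\in D\times\cT$;

(ii) B2 holds with a positive definite covariance matrix $\Sigma_0$;

(iii) the only $\tau\in\cT$ with $d_i(\delta)=d_i(\delta_0)$ for all $i$
and $\Theta(\cdot\,;\varphi)=\Theta(\cdot\,;\varphi_0)$ is $\tau_0$.

\item[B5.] The $d_i$ are twice continuously differentiable. Parts (i),
(ii), (iv) and (v) of B3 hold, with the elements of $\Theta^{-1}$ in
place of $\phi$ and with $E(\e_t\e_t'|\cF_{t-1})=\Sigma_0$. Writing
$M_{ij}=\partial_iG_j(\tau_0)$, the matrix $B$ with elements
$B_{il}=\sum_{j\ge1}\operatorname{tr}(M_{ij}'\Sigma_0^{-1}M_{lj}\Sigma_0)$
is nonsingular.
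\end{itemize}

\begin{theorem}\label{mthm}
Under (\ref{mmodel}) and \textup{B4}, $\hat\tau\to\tau_0$ almost surely.
If \textup{B5} also holds, then $n^{1/2}(\hat\tau-\tau_0)$ and
$n^{1/2}(\check\tau-\tau_0)$ both converge in distribution to
$N(0,B^{-1})$. The result for $\check\tau$ does not require
\textup{B4(iii)}.
\end{theorem}

The result for $\check\tau$ corresponds to Theorem 3.1 of \cite{hr}.
Weak consistency and asymptotic normality of $\hat\tau$ were obtained,
under other conditions, in \cite{nielsen}.

\begin{proof}
We use the vector forms of the lemmas, described at the end of Section
\ref{lemmas}. In (\ref{filter}) take
$\kappa\ge1+\max_i\max_\cT\{d_i(\delta_0)-d_i(\delta)\}$. Apply Lemma
\ref{contraction} to $c'\e_t(\tau)$ for each $c\in\mathbb R^r$. This
shows that $\Sigma_n(\tau)$ dominates, in the nonnegative definite
order, the sample second moment matrix of $(w_kF_\tau)*u$. By Lemma
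\ref{ulln} that matrix converges, almost surely and uniformly on $\cT$,
to
\[
V_k(\tau)=\frac1{2\pi}\int_{-\pi}^{\pi}|w_k(e^{i\lambda})|^2
G_\tau(e^{i\lambda})\Sigma_0G_\tau(e^{-i\lambda})'\,d\lambda ,
\]
and likewise $\Sigma_n(\tau_0)\to\Sigma_0$. The function
$\det V_k(\tau)$ is continuous in $\tau$ and nondecreasing in $k$. If
$G_\tau\equiv I_r$, the diagonal factor of $F_\tau$ equals
$\Theta(s;\varphi)\Theta^{-1}(s;\varphi_0)$, and letting $s\uparrow1$
gives $\tau=\tau_0$ by B4(iii). So for $\tau\ne\tau_0$ there is $j\ge1$
with $G_j(\tau)\ne0$. Keeping terms $0$ and $j$ in Parseval's identity,
\[
\lim_{k\to\infty}\det V_k(\tau)
\ge\det\{\Sigma_0+G_j(\tau)\Sigma_0G_j(\tau)'\}>\det\Sigma_0 .
\]
The covering argument in the proof of Theorem \ref{cons} gives
consistency.

Now assume B5, and work on a small ball about $\tau_0$ on which all
$|d_i(\delta)-d_i(\delta_0)|\le\frac18$. Factor out $(1-s)^{-1/4}$ as in
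the proof of (\ref{hess}). All sample second moments and cross-moments
of $\e_t(\tau)$ and its first two derivatives then converge in
probability, uniformly, to continuous limits. At $\tau_0$, the limits
that pair $\e_t(\tau)$ with a derivative vanish, and the limit for
$\partial_i\e_t\,\partial_l\e_t'$ is $\sum_jM_{ij}\Sigma_0M_{lj}'$.
Hence both $H_n$ and $\partial h_n/\partial\tau'$ converge in
probability, uniformly near $\tau_0$, to continuous functions equal to
$B$ at $\tau_0$. For any consistent $\bar\tau$, therefore,
\[
H_n(\bar\tau)\to_pB,\qquad
h_n(\bar\tau)=h_n(\tau_0)+\{B+o_p(1)\}(\bar\tau-\tau_0).
\]
Apply the decomposition (\ref{split}) to each element of
$\sum_t\e_t(\tau_0)\,\partial_i\e_t(\tau_0)'$. Since
$\Sigma_n(\tau_0)\to\Sigma_0$, the $i$th element of $n^{1/2}h_n(\tau_0)$
is
\[
n^{-1/2}\sum_{t=1}^n
\Bigl(\sum_{j\ge1}M_{ij}\e_{t-j}\Bigr)'\Sigma_0^{-1}\e_t+o_p(1).
\]
The summands form stationary ergodic martingale differences with
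covariance matrix $B$, so $n^{1/2}h_n(\tau_0)\to_dN(0,B)$. Taking
$\bar\tau=\hat\tau$ and $\bar\tau=\tilde\tau$ in turn, we find that both
$\hat\tau$ and $\check\tau$ equal
$\tau_0-B^{-1}h_n(\tau_0)+o_p(n^{-1/2})$.
\end{proof}

\section{Further comments}\label{comments}

(1) The divergence of $R_n$, which occupies three of the four cases in
\cite{hr}, was not needed, but it can be read off from (\ref{key}). If
$\delta\le\delta_0-\frac12$, then $(1-s)^{\delta-\delta_0}\notin\cH$. So
$g_\tau\notin\cH$ by (\ref{parseval}), and $U_k(\tau)\to\infty$ by
Fatou's lemma. Given $K$, one of the open sets $\{\sigma_0^2U_k>K\}$
therefore contains $\cT\cap\{\delta\le\delta_0-\frac12\}$. By
compactness it also contains $\cT\cap\{\delta\le\delta_0-\frac12+\eta\}$
for some $\eta>0$. Almost surely, the infimum of $R_n$ over this set
eventually exceeds $K$.

(2) Our route avoids a step in \cite{hr} that appears to need repair.
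Their (2.41) rests on the almost sure positivity of the infimum, over an
interval of $\delta$, of the square of
$\int_0^1(1-v)^{\delta_0-\delta}\,dW(v)$, where $W$ is a Brownian
motion. This process is continuous in $\delta$, and its values at two
distinct points have a nonsingular normal distribution. It therefore
changes sign with positive probability. Theorem \ref{cons} shows that
their conclusion is unaffected.

(3) Assumption A1 of \cite{hr} has to be read with some uniformity in
$\varphi$, as it is in their (2.1). Smoothness in $\lambda$ for each
$\varphi$, with continuity in $\varphi$ for each $\lambda$, would not
suffice. To see this, let the $\e_t$ be independent symmetric signs, and
take $\tau_0=0$, $\theta(s;0)=1$ and
$\cT=[-1,1]\times\{0,1,\frac12,\frac13,\ldots\}$. Enumerate all finite
strings of signs. If the $k$th is $e_1,\ldots,e_n$, let $P_k$ be the
Taylor polynomial of order $n-1$ of
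$\log\{(1-s)\sum_{t\le n}e_ts^{t-1}/e_1\}$. By Runge's theorem there is
a real polynomial $r_k$ such that $q_k=P_k+s^n+s^{n+1}r_k$ satisfies
$|q_k(e^{i\lambda})|\le1/k$ for $\lambda=0$ and for
$1/k\le|\lambda|\le\pi$. Then $\theta(s;1/k)=\exp q_k(s)$ meets the
pointwise conditions, including identification. But when the sample is
the $k$th string, the residuals at $\tau=(1,1/k)'$ are
$x_1,0,\ldots,0$. As $\e_1(\tau)=x_1$ for all $\tau$, every sample has a
minimizer with $\delta=1$.

(4) The method gives no rate for $P(|\hat\tau-\tau_0|>\eta)$, so it does
not replace the moment bounds of \cite{chi}. We have not considered the
cointegrated or trending models of \cite{jn,hn}.

\section{Technical lemmas}\label{lemmas}

The first lemma is the standard bound for a triangular Toeplitz matrix.
The second is a time domain form of the uniform convergence argument in
\cite{hannan}. Under B2 and for $\psi\in\cH$, the mean square limit
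$\psi(L)\e_t=\sum_{j\ge0}\psi_j\e_{t-j}$ is stationary and ergodic, with
variance $\sigma_0^2\|\psi\|^2$.

\begin{lemma}\label{contraction}
For $f\in\cA$, any real sequence $y$ and any $n$,
$\|f*y\|_n\le\|f\|_\infty\|y\|_n$.
\end{lemma}

\begin{proof}
Let $P(s)=\sum_{t=1}^ny_ts^t$. For $1\le t\le n$, the coefficient of
$s^t$ in $fP$ is $(f*y)_t$. By (\ref{parseval}),
$n\|f*y\|_n^2\le\|fP\|^2\le\|f\|_\infty^2\|P\|^2
=n\|f\|_\infty^2\|y\|_n^2$.
\end{proof}

\begin{lemma}\label{ulln}
Assume \textup{B2}. Let $z_t=\psi(L)\e_t$ with $\psi\in\cH$, and let
$\cK\subset\cA$ be compact. Then, almost surely,
\[
\sup_{f,g\in\cK}\bigl|\langle f*z,g*z\rangle_n
-\sigma_0^2\langle f\psi,g\psi\rangle\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Let $Q_n(f,g)$ be the bilinear form inside the modulus. By the ergodic
theorem, outside a single null set $Q_n(s^j,s^l)\to0$ for all $j,l\ge0$.
Hence $Q_n\to0$ on pairs of polynomials, and $\|z\|_n$ is bounded in
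$n$. Lemma \ref{contraction} and (\ref{parseval}) give
\[
|Q_n(f,g)|\le(\|z\|_n^2+\sigma_0^2\|\psi\|^2)\|f\|_\infty\|g\|_\infty ,
\]
so the $Q_n$ are Lipschitz on bounded subsets of $\cA\times\cA$,
uniformly in $n$. The result follows on covering $\cK$ by finitely many
arbitrarily small balls centered at polynomials.
\end{proof}

\begin{lemma}\label{trunc}
Assume \textup{B1(ii)} and \textup{B2}. Let $a\in\cH$, $\psi=a\theta_*$
and $z_t=\psi(L)\e_t$. Then
\begin{itemize}
\item[\textup{(i)}]
$E\{(a*u)_t-z_t\}^2\le
\sigma_0^2\|\theta_*\|_\infty^2\sum_{j\ge t}a_j^2$;
\item[\textup{(ii)}] for compact $\cK\subset\cA$,
\[
\sup_{f,g\in\cK}\bigl|\langle(fa)*u,(ga)*u\rangle_n
-\sigma_0^2\langle f\psi,g\psi\rangle\bigr|\to_p0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
With $\bar a(s)=\sum_{j\ge t}a_js^j$ we have
$z_t-(a*u)_t=(\bar a\theta_*)(L)\e_t$, so (i) follows from
(\ref{parseval}). Put $y=a*u$. By (i), $E\|y-z\|_n^2\to0$. By Lemma
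\ref{contraction},
\[
|\langle f*y,g*y\rangle_n-\langle f*z,g*z\rangle_n|
\le\|f\|_\infty\|g\|_\infty\|y-z\|_n(\|y\|_n+\|z\|_n),
\]
which is $o_p(1)$ uniformly in $f,g\in\cK$. Lemma \ref{ulln} now gives
(ii).
\end{proof}

In Section \ref{multi}, Lemmas \ref{ulln} and \ref{trunc} are used with
matrix series whose elements lie in $\cA$ or $\cH$. There
$\langle y,z\rangle_n$ is read as $n^{-1}\sum_{t\le n}y_tz_t'$, and
$\sigma_0^2\langle f,g\rangle$ as $\sum_jf_j\Sigma_0g_j'$. The proofs
apply element by element, with the bounds multiplied by constants that
depend only on $r$ and $\Sigma_0$.

\end{document}
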